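\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kq}{{\mathcal Q}}
\newcommand{\ku}{{\mathcal U}}
\newcommand{\kw}{{\mathcal W}}
\newcommand{\gM}{{\mathfrak M}}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

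\begin{document}

\title{Blowing up the singular locus of a symplectic moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_w$ be a moduli space of semistable sheaves on a K3 or abelian surface which contains a stable sheaf. Lehn and Sorger proved that the blow-up of its reduced singular locus is a symplectic resolution if $w=2v$, $v^2=2$ and the polarization is generic. We show that, for a generic polarization and every primitive $v$ with $v^2\geq2$, the blow-up of $M_{2v}$ is smooth, while that of $M_{mv}$ is singular for all $m\geq3$. We then determine, for every $w$ of positive square and every polarization, exactly when the blow-up is a symplectic resolution. The answer is a condition on the Mukai lattice.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The blow-up of the moduli space}

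Singular moduli spaces seldom have a resolution that is easy to describe. O'Grady's two spaces \cite{OG2,OG3} are an exception. Lehn and Sorger \cite{LS} showed that one blow-up, with centre the reduced singular locus, resolves them symplectically. Their theorem concerns sheaves on a K3 or abelian surface and has three hypotheses: the Mukai vector is twice a primitive vector $v$, the square of $v$ is $2$, and the polarization is generic. We examine what happens without these hypotheses.

Let $X$ be a projective K3 or abelian surface. Put $\eps=1$ in the first case and $\eps=0$ in the second. Let $H$ be an ample divisor and $w$ the Mukai vector of an $H$-stable sheaf, with $d:=w^2=\la w,w\ra>0$. Write $w=mv$ with $v$ primitive and $m\geq1$. We denote by $M_w$ the closure of the stable locus in the moduli space of $H$-semistable sheaves, with its reduced structure, and by $\tM_w$ the blow-up of $M_w$ along its reduced singular locus. We call $H$ generic if the stable factors of all semistable sheaves with vector $w$ have vectors proportional to $w$. In that case $M_w$ is the whole moduli space \cite{KLS}.

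\begin{theorem}\label{th:generic}--- Let $H$ be generic and $m\geq2$. Then $\tM_{mv}$ is smooth above the point given by a polystable sheaf if and only if this sheaf has at most two stable summands, counted with multiplicity. In particular $\tM_{mv}$ is smooth if and only if $m=2$. The exceptional divisor $E$ of $\tM_{2v}$ is reduced and irreducible, and
$$K_{\tM_{2v}}=(v^2-2)E.$$
\end{theorem}

Now let $H$ be arbitrary. Let $L$ be the lattice of algebraic Mukai vectors whose Hilbert polynomial is a rational multiple of that of $w$. The lattice $N=L\cap w^\perp$ is negative definite. For primitive $w$ put
$$\kw=\{a\in L\setminus\{0\}\ :\ a^2\geq-2\eps,\ |\la a,w\ra|\leq d/2\}.$$
Let $\Phi\subset N$ consist of the classes
$$\pm D_f=\pm\bigl(w-\tfrac d2f\bigr),\qquad f\in L,\quad f^2=0,\quad\la f,w\ra=2,$$
together, if $X$ is a K3 surface, with the classes $s\in N$ such that $s^2=-2$. This is a root system (Section \ref{sec:walls}). Let $\rho$ be the sum of its \emph{simple} roots for any choice of basis, with $\rho=0$ if $\Phi$ is empty.

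\begin{theorem}\label{th:main}--- For an arbitrary polarization, $\tM_w\to M_w$ is a symplectic resolution if and only if one of the following holds:
\begin{enumerate}
\item $m=1$, and $\la\rho,a\ra\neq0$ for all $a\in\kw$;
\item $m=2$, $v^2=2$, and $N$ contains no class $n\neq0$ with $n^2\geq-2-2\eps$.
\end{enumerate}
\end{theorem}

For examples, take a smooth curve $C$ of genus $\geq2$ on a K3 surface and $w=(0,C,0)$. Then $L=\NS(X)$ for every $H$. If $X$ is a very general double plane with a tritangent line and $C$ covers a conic, then $N$ is generated by a class of square $-10$. So (2) holds, although no polarization is generic.

Next suppose that $\NS(X)$ has a basis $h,s_1,\dots,s_n$, $n\geq5$, of classes of square $-2$, with $h\cdot s_i=1$ and $s_i\cdot s_j=0$ for $i\neq j$. Let $C=2h+\sum s_i$. Then $\Phi=\{\pm s_i\}$, and (1) holds if and only if $n$ is odd. A symplectic resolution exists for both parities.

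Several earlier results are close to ours. Kaledin, Lehn and Sorger \cite{KLS} decided the existence of symplectic resolutions for generic $H$, and Bellamy and Schedler \cite{BS} did so for quiver varieties. For non-generic stability, resolutions are obtained by first perturbing the stability condition \cite{AS1,AS2,BS,MZ}. For isotropic $v$ and generic $H$ the moduli space is a symmetric power of a surface, and the blow-up is the Hilbert scheme by Haiman \cite{Ha}.

For $v^2>2$, O'Grady \cite{OG1} described a smooth model of the space of rank two sheaves by three blow-ups and two contractions. Yoo \cite{Yoo} treated the analogous Higgs moduli space by Seshadri's method. Our local construction for $m=2$ also adapts the idea of Seshadri and Nori \cite{Se} of degenerating the algebra of $2\times2$ matrices. The point here is that the result is the blow-up of a reduced subvariety. The Seshadri--Nori construction is known to be singular in higher rank \cite{LR}. For non-generic $H$ we do not determine when $\tM_w$ is smooth without being symplectic.

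The proof runs as follows. We first study some quiver varieties which serve as local models (Section \ref{sec:models}). We recognize a blow-up by the very ampleness of $\ko(-E)$, which avoids computing the ideal of the singular locus. We then recall the wall structure found by Bayer and Macr\`\i\ \cite{BM} and by Yoshioka \cite{Y2}, and identify $-E$ with $\rho$ (Section \ref{sec:walls}). Condition (1) then says that $-E$ is relatively ample on a symplectic resolution. The main step is to pass from ample to very ample. We show that (1) forces every local model to be a product of two kinds of quiver varieties (Proposition \ref{prop:local}), and we prove very ampleness for these in Appendix A. The two theorems are deduced in Section \ref{sec:end}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebraic models and their resolutions}\label{sec:models}

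Let $Q$ be a finite graph, possibly with loops and multiple edges. Replace each edge by two opposite arrows and consider the representations $R=(R_i)$ of dimension $\alpha=(\alpha_i)$, with moment map $\mu$. Given integers $\theta_i$ with $\theta\cdot\alpha=0$, we call $R$ semistable (resp.\ stable) if $\theta\cdot\dim R'\geq0$ (resp.\ $>0$) for all proper subrepresentations $R'\neq0$.

Let $\gM_\theta$ be the reduced moduli space of semistable representations with $\mu=0$. It is projective over the affine cone $\gM_0$, which is normal \cite{CB2}. Put $p(\alpha)=1-\sum\alpha_i^2+\sum_{\text{edges }ij}\alpha_i\alpha_j$. If $\mu^{-1}(0)$ contains a simple representation, then $\gM_0$ is irreducible of dimension $2p(\alpha)$ \cite{CB1}, and its smooth points are exactly the simple representations \cite{LB}. The stable locus carries the line bundle $\kl_\theta=\bigotimes_i(\det R_i)^{\theta_i}$.

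Very ampleness is always meant relative to the base, and locally on it.

\begin{lemma}\label{lem:blowup}--- Let $\pi:Y\to Z$ be a projective birational morphism with $Y$ smooth and $Z$ normal. Let $E\subset Y$ be a reduced divisor such that $\pi(E)\subset Z_{\rm sing}$ and $\ko(-E)$ is very ample. Then $\pi$ is the blow-up of the reduced singular locus of $Z$.
\end{lemma}

\begin{proof} As $E$ is reduced and $\pi_*\ko_Y=\ko_Z$, the sheaf $I=\pi_*\ko(-E)$ is the radical ideal of $\pi(E)$. By hypothesis $I\ko_Y=\ko(-E)$, and the resulting morphism from $Y$ to the blow-up of $I$ is a closed immersion. It is birational, hence an isomorphism. In particular $Z$ is smooth outside $\pi(E)$.
\end{proof}

\begin{theorem}\label{th:ranktwo}--- Let $Q$ have one vertex and $g\geq2$ loops, and let $\alpha=2$. The blow-up of the reduced singular locus of $\gM_0$ is smooth, and its exceptional divisor is reduced and irreducible.
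\end{theorem}

\begin{proof} Let $V$ be the span of the arrows $x_1,y_1,\dots,x_g,y_g$, and let $\omega=\sum x_i\wedge y_i$. The bracket $\Lambda^2\mathfrak{sl}_2\to\mathfrak{sl}_2$ is bijective. Splitting off the traces therefore gives $\gM_0=\IC^{2g}\times Z$ with
$$Z=\{a:V\to\mathfrak{sl}_2\ :\ \Lambda^2a(\omega)=0\}/\!\!/\mathrm{PGL}_2 .$$

We let the bracket degenerate. For a vector space $U$ of dimension $3$ put
$$\kq(U)=S^2U\otimes\det U^*\subset\Hom(\Lambda^2U,U).$$
An element $q\in\kq(U)$ has a determinant $\det q\in\det U^*$. It is a Lie bracket isomorphic to that of $\mathfrak{sl}_2$ when $\det q\neq0$. If $\kappa$ denotes half the Killing form, then
\begin{equation}\label{eq:triple}
[x,[y,z]]=\kappa(x,y)z-\kappa(x,z)y
\end{equation}
in $\mathfrak{sl}_2$, and so for all $q$ by continuity.

Let $\Gr$ be the Grassmannian of quotients $\varphi=(a,b):V\oplus\Lambda^2V\to\ku$ of rank $3$. Let $Y$ be the closed subscheme of the vector bundle $\kq(\ku)$ defined by
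$$b=q\circ\Lambda^2a,\qquad\Lambda^2a(\omega)=0,$$
and let $E=\{\det q=0\}\subset Y$.

Since $\varphi$ is onto, $a$ has rank $\geq2$. The frame bundle of $\ku$ on $Y$ is therefore open in $\kq(\IC^3)\times C$, where $C$ is the scheme of triples $(a_1,a_2,a_3)$ in $V^*$ of rank $\geq2$ with $\omega(a_i,a_j)=0$. A linear relation between the differentials of these three equations is a skew matrix $c\neq0$ with $\sum_jc_{ij}a_j=0$ for all $i$. This would force rank $\leq1$, so $C$ is smooth. It is irreducible, being dominated by a vector bundle over the Lagrangian Grassmannian. Thus $Y$ is smooth and irreducible, and $E$ is a reduced irreducible divisor. It is not empty, as the Heisenberg algebra shows. Moreover $\ko(-E)\cong\det\ku$.

By the first fundamental theorem for $\SO_3$, the functions $\kappa(ax,ay)$ and $\kappa([ax,ay],az)$, for $x,y,z\in V$, generate $\IC[Z]$. They make sense on $Y$ and define $\pi:Y\to Z$, which identifies $Y\setminus E$ with the locus of simple representations. Since this open set is dense in $Y$, the divisor $E$ maps to the singular locus.

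Let $Y'$ be the closure of the image of $Y$ in $Z\times\Gr$. Formula \eqref{eq:triple} gives an $\ko_Z$-bilinear product on $(V\oplus\Lambda^2V)\otimes\ko_Z$ which $\varphi$ carries to the bracket at every point of $Y$. The kernel of $\varphi$ is a two-sided ideal on a dense subset of $Y'$, hence on $Y'$. So $\ku|_{Y'}$ inherits a bracket. This defines a morphism $Y'\to Y$ inverse to $Y\to Y'$. Consequently $\pi$ is projective and $\det\ku$ is very ample, and Lemma \ref{lem:blowup} applies.
\end{proof}

\begin{proposition}\label{prop:triangle}--- Let $Q$ be a triangle whose sides have multiplicities $a,b,c\geq2$, and let $\alpha=(1,1,1)$. The blow-up of the reduced singular locus of $\gM_0$ is singular above the origin.
\end{proposition}

\begin{proof} A representation consists of vectors $x_{12},x_{23},x_{31}$ of sizes $a,b,c$ and covectors $x_{21},x_{32},x_{13}$. The moment map equations say that the three products $x_{ij}\cdot x_{ji}$ have a common value $z$. Let $S$ be the graded ring of $\gM_0$ and $I$ the ideal of the non-simple locus. We have $S_1=0$ and $0\neq z\in I_2$.

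The space $S_2$ is spanned by the entries of the three matrices $x_{ij}\otimes x_{ji}$, each of trace $z$. On the non-simple locus any one of them can be an arbitrary nilpotent matrix of rank one while the other two vanish. Such matrices span the traceless matrices, so $I_2=\IC z$.

The $2abc$ entries of $x_{12}\otimes x_{23}\otimes x_{31}$ and $x_{21}\otimes x_{32}\otimes x_{13}$ lie in $I_3$. Setting the vectors or the covectors equal to zero shows that they are linearly independent. The chart $S[I/z]$ of the blow-up is thus positively graded, and its part of degree one has dimension at least $2abc$. This exceeds $\dim\gM_0=2(a+b+c)-4$, so the vertex of the chart is singular.
\end{proof}

We say that $(Q,\alpha,\theta)$ is
\begin{itemize}
\item of \emph{type} I if there is a vertex $\infty$ with $\alpha_\infty=1$, and $\theta_i>0$ for all $i\neq\infty$;
\item of \emph{type} II if the vertices where $\theta_i$ is odd have total dimension $2$, and $\theta_i>0$ at all other vertices.
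\end{itemize}

\begin{proposition}\label{prop:veryample}--- In types {\rm I} and {\rm II} every semistable representation is stable, and $\kl_\theta$ is very ample on the moduli space of all stable representations. In particular it is very ample on $\gM_\theta$.
\end{proposition}

The proof is in Appendix A. Here is a first application, to a variety which is not resolved by varying $\theta$.

\begin{proposition}\label{prop:kronecker}--- Let $Q$ have two vertices joined by three edges, and let $\alpha=(2,2)$. The blow-up of the reduced singular locus of $\gM_0$ is a symplectic resolution.
\end{proposition}

\begin{proof} Simple representations exist by \cite[Thm.~8.1]{CB1}. Let $W=A\oplus A^*$ with $\dim A=3$, and let $J=(1,-1)\in\mathfrak{sp}(W)$. A representation is a map $c:\IC^4\to W$, where $\IC^4$ is the quadratic space of $2\times2$ matrices. The group acts through $\SO_4\times\IC^*$, with $\IC^*$ generated by $J$.

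Put $B=cc^t\in S^2W=\mathfrak{sp}(W)$. Then $\mu=0$ means that $c$ has isotropic image and $\tr(JB)=0$. As $c$ has rank $\leq3$, the entries of $B$ generate the $\SO_4$-invariants. Hence
$$\gM_0=\{B\in\mathfrak{sp}(W)\ :\ B^2=0,\ \tr(JB)=0\}/\!\!/\IC^*.$$
If $B$ has rank $\leq2$, we can choose $c$ fixed by a subgroup $\SO_2$, so the corresponding point is singular.

The cotangent bundle $T$ of the Lagrangian Grassmannian of $W$ consists of the pairs $(\Lambda,B)$ with $B\in S^2\Lambda$. The moment map for $\IC^*$ is $\tr(JB)$. Let $T_0$ be its zero set, and let $Y$ be the GIT quotient of $T_0$ for the natural linearization of $\det(W/\Lambda)^2$. There is a projective morphism $\pi:Y\to\gM_0$.

The maps $W\to W/\Lambda$ and $B:W/\Lambda\to W$ form a representation of dimension $(1,3,1)$ of a chain of three vertices with triple edges. Forming the quotient in two stages embeds $Y$ in the moduli space of such representations for $\theta=(-3,2,-3)$. This is of type II. So $\IC^*/\pm1$ acts freely on the semistable points, $Y$ is smooth and symplectic, and $\det(W/\Lambda)^2$ descends to a very ample bundle. Its inverse has the section $\det B$, whose zero divisor we call $E$.

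The fixed locus of $\IC^*$ in the Lagrangian Grassmannian has codimension $4$. Outside it, the hypersurface $T_0$ is a bundle of hyperplanes in $S^2\Lambda$. The determinant vanishes identically on no hyperplane. On the general fibre it is the determinant of a traceless symmetric matrix, which is reduced. Hence $Y$ is irreducible and $E$ is reduced.

At a simple representation $B$ has rank $3$ and a closed, non-constant $\IC^*$-orbit, so the fibre of $\pi$ is one point. Thus $\pi$ is birational, and Lemma \ref{lem:blowup} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reminder on walls and exceptional divisors}\label{sec:walls}

For $a\in L$ let $r(a)$ be the ratio of the Hilbert polynomials of $a$ and $w$. The kernel of $r$ consists of the classes $(0,D,0)$ with $D\cdot H=0$. It is negative definite, so $L$ has signature $(1,\operatorname{rk}L-1)$. On a K3 surface the kernel contains no class of square $-2$, since $H$ is ample. By the positive cone of $L$ we mean the component containing $w$. The form $r$ is positive on the non-zero elements of its closure.

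Every $a\in L$ with $a^2\geq-2\eps$ and $r(a)>0$ is the vector of a semistable sheaf (Yoshioka; see \cite{Y1,Y2} and \cite[Thm.~2.15]{BM}). Non-isomorphic stable sheaves $F,F'$ with vectors in $L$ satisfy $\la v(F),v(F')\ra=\dim\mathrm{Ext}^1(F,F')$. For such $a$ we thus have
\begin{equation}\label{eq:nef}
\la v(F),a\ra\geq0\quad\text{if $F$ is stable, $v(F)\in L$ and $v(F)^2\geq0$.}
\end{equation}
This applies in particular to $v(F)=w$.

We also need the following known consequence of the existence of a stable sheaf $F$ with vector $w$:
\begin{equation}\label{eq:noHC}
\text{there is no $f\in L$ with $f^2=0$ and $\la f,w\ra=1$.}
\end{equation}
Indeed, for a small general twist, the twisted stable sheaves with vector $f$ would be semistable and define a Fourier--Mukai equivalence. By \eqref{eq:nef} none of them has $F$ as a stable factor. The transform of $F$ would then be a shifted line bundle, and $w^2=-2\eps$.

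Let $G=\bigoplus F_i^{\oplus\alpha_i}$ be polystable with vector $w$, and put $v_i=v(F_i)$. Its graph $Q$ has $\la v_i,v_j\ra$ edges between $i$ and $j$, and $v_i^2/2+1$ loops at $i$. \'Etale locally on the moduli space near $[G]$, the stack of semistable sheaves is isomorphic to $[\mu^{-1}(0)/\prod\GL_{\alpha_i}]$ over $(\gM_0,0)$. See \cite[\S5]{Da}, and \cite{KL,AS1,BMM} for earlier forms. In particular $M_w$ is normal and its smooth locus is the stable locus. The point $[G]$ lies in $M_w$ if and only if $\mu^{-1}(0)$ contains a simple representation, and then $Q$ is connected. A resolution is symplectic if and only if it is crepant, so our questions can be studied on these models.

A class $\xi\in N$ defines the line bundle $\lambda(\xi)=\det R\Hom(\xi,-)$ on the stack. In the model it is $\kl_\theta$ with $\theta_i=-\la\xi,v_i\ra$. The GIT quotient $M^\xi\to M_w$ for $\lambda(\xi)$ is therefore locally $\gM_\theta\to\gM_0$. It is the moduli space of twisted semistable sheaves \cite{MW} for a small twist in the direction given by $\xi$, and hence a moduli space of Bridgeland semistable objects (cf.\ \cite{AS2}).

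The algebraic classes orthogonal to $L$ span the plane $w^\perp\cap\la1,H,H^2\ra$. Powers of their determinant bundles descend to $M_w$, and one of them is ample by the GIT construction \cite{HL}. We fix a very general real ample class $\ell$ in this plane. An algebraic Mukai vector is then orthogonal to $\ell$ if and only if it lies in $L$.

\begin{lemma}\label{lem:reduced}--- If $\tM_w$ is a symplectic resolution and $E$ is the sum of its prime exceptional divisors, then $\ell-tE$ is ample for small $t>0$.
\end{lemma}

\begin{proof} Symplectic resolutions are semismall \cite{Ka}. So each component of $E$ dominates a stratum of codimension $2$, with a transversal Du Val singularity. The blow-up of such a point is smooth only in types $A_1$ and $A_2$, and there the exceptional curve is reduced. Hence the ideal of the centre pulls back to $\ko(-E)$.
\end{proof}

For the rest of this section $w$ is primitive. The classes $D_f$ have square $-d$. They are primitive, because $\la D_f,f\ra=2$ and divisibility by $2$ would pass to $w$. The reflection of $N$ in $D_f$ is $x\mapsto x-\la x,f\ra D_f$. It extends to the isometry
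$$x\longmapsto x-\la x,f\ra D_f-\la x,w\ra f$$
of $L$, which sends $w$ to $-w$. The reflection in a class $s\in N$ of square $-2$ fixes $w$. So $\Phi$ is a reduced root system, and these isometries preserve $\kw$. In particular condition (1) of Theorem \ref{th:main} does not depend on the basis.

If $X$ is abelian, suppose $d\geq6$. Then $M_w$ and $M^\xi$ are compatibly \'etale locally trivial over $X\times\widehat X$, and we denote their fibres by $K$ and $K^\xi$. If $X$ is a K3 surface put $K=M_w$ and $K^\xi=M^\xi$. For general $\xi$ we use the following results, from \cite{Y1,Y2} and \cite[Thms.~1.2, 12.1, 12.3]{BM}.
\begin{enumerate}
\item[(a)] $K^\xi$ is an irreducible symplectic manifold, and $\lambda$ identifies the algebraic part of $w^\perp$ with $\NS(K^\xi)$, endowed with the Beauville--Bogomolov form.
\item[(b)] No ample class on an irreducible symplectic manifold birational to $K^\xi$ is orthogonal to an algebraic class $a\neq0$ with $a^2\geq-2\eps$ and $|\la a,w\ra|\leq d/2$.
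\item[(c)] The interior of the movable cone is a chamber of the positive cone. The walls are orthogonal to the isotropic algebraic classes $f$ with $\la f,w\ra\in\{1,2\}$ and, on a K3 surface, to the algebraic classes of square $-2$ in $w^\perp$.
\end{enumerate}
We also use a general fact about projective irreducible symplectic manifolds, from \cite[\S6]{Ma1} and \cite[Cor.~3.6]{Ma2}.
\begin{enumerate}
\item[(d)] The interior of the movable cone consists of the positive classes which pair positively with all prime divisors $D$ of negative square. Such a divisor is ruled by smooth rational curves, or by pairs of them meeting in a point. The class of this curve or pair is the integral linear form $-2\la D,\cdot\ra/D^2$ on $H^2$.
\end{enumerate}

\begin{lemma}\label{lem:roots}--- The prime exceptional divisors of $\pi:K^\xi\to K$ have classes $-\delta$, where $\delta$ runs through the basis of $\Phi$ for which $\la\xi,\delta\ra<0$.
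\end{lemma}

\begin{proof} These divisors are the prime divisors orthogonal to $\ell$, and their classes are linearly independent. Compare (c) and (d) near $\ell$, using \eqref{eq:noHC}. This proves the lemma up to positive multiples. It remains to see that the class of such a divisor $D$ lies in $\Phi$.

The image of $D$ has codimension $2$. At its general point, $Q$ is an extended Dynkin diagram with some loops added at vertices of dimension $1$, and $\alpha$ is the minimal imaginary root \cite[Thm.~1.20]{BS}. By the McKay correspondence \cite{Kr}, the degrees of the bundles $\kl_\theta$ identify the exceptional curves with a basis of the finite root system. The curve or pair of curves in (d) is therefore given, up to sign, by a real root $\beta$ of the diagram with $0<\beta<\alpha$.

Put $a=\sum\beta_iv_i$ and $b=w-a$. Then $a^2,b^2\geq-2\eps$ and $\la a,b\ra=2$. By (d) we have $D=\pm2\bar a/\bar a^2$, where $\bar a$ is the projection of $a$ to $N_\IQ$. If $a^2$ and $b^2$ were both positive, the Hodge index inequality would give $a=b$, whereas $w$ is primitive. So we may assume $a^2\leq0$. If $a^2=-2$, then $a\in N$ and $D=\pm a$. If $a^2=0$, then $\la a,w\ra=2$ and $D=\pm D_a$.
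\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The local models away from the walls}

In this section $w$ is primitive, $d\geq6$ if $X$ is abelian, and $\Phi$ is not empty. We put $\theta(a)=-\la\rho,a\ra$ and assume condition (1):
\begin{equation}\label{eq:W}
\theta(a)\neq0\quad\text{for all }a\in\kw.
\end{equation}

A root of square $-2$ lies in $\kw$. For $d\geq4$ the root $D_f$ is proportional to the projection of $f\in\kw$. So $\rho$ is orthogonal to no root. In an irreducible root system the sum of the simple roots is a root. Outside types $A_1$ and $A_2$, every root is orthogonal to another root. Hence \emph{all components of $\Phi$ have type $A_1$ or $A_2$}, and $\theta>0$ on the simple roots.

\begin{proposition}\label{prop:local}--- For a suitable basis of $\Phi$, the following holds at every point of $M_w$, with $\theta_i=\theta(v_i)$. All semistable points of $\mu^{-1}(0)$ are stable, and $(\gM_\theta,\kl_\theta)$ is isomorphic to a product of polarized quiver varieties of types {\rm I} and {\rm II}.
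\end{proposition}

We put $d_i=\la v_i,w\ra$, so that $\sum\alpha_id_i=d$. By \eqref{eq:nef} we have $d_i\geq0$. If $d_i=0$, then $v_i$ is a root of square $-2$.

\begin{proof}[Proof when $d\geq4$ and $\Phi$ contains a root $D_f$]
We first show that $\Phi$ is irreducible. Suppose that it also contains a root $s$ of square $-2$. Then $s$ and $D_f$ lie in different components. We may take $s$ and $\pm D_f$ to be the sums of the simple roots of these components. Then $\la s,f\ra=0$, $\theta(s)=2$ and $\theta(f)=\pm2$. Both classes $f\pm s$ lie in $\kw$, and one of them violates \eqref{eq:W}. So there is no root of square $-2$, and all $d_i$ are positive.

Next, $\la D_f,D_{f'}\ra=-d+d^2\la f,f'\ra/4$. This vanishes only if $d=4$ and $\la f,f'\ra=1$. Then $X$ would be a K3 surface and $f-f'$ a root of square $-2$. So $\Phi$ is irreducible, and we can choose the basis and $f$ such that $\rho=-D_f$. Thus
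$$\theta(a)=\la a,w\ra-\tfrac d2\la a,f\ra .$$

The numbers $c_i=\la v_i,f\ra$ are non-negative. This is clear if $v_i^2\geq0$. If $v_i^2=-2$ and $c_i<0$, the reflected class $f'=f+c_iv_i$ is isotropic and satisfies $0<\la f',w\ra<2$, contrary to \eqref{eq:noHC}. We have $\sum\alpha_ic_i=2$, and $\theta_i=d_i>0$ whenever $c_i=0$. If some $c_i$ equals $2$, we are in type I.

Otherwise $w=A+B+\gamma$. Here $A$ and $B$ are the classes of the vertices with $c_i=1$, counted with multiplicity, and $\gamma$ is the contribution of the other vertices. For $a\in L$ with $\la a,f\ra=1$ put $\nu(a)=a^2+(w-a)^2$. We have $2\theta(a)=a^2-(w-a)^2$, so $\nu(a)\equiv2\theta(a)$ modulo $4$.

Adding $f$ to $a$ preserves $\nu(a)$ and adds $2$ to $\theta(a)$. If $\theta(a)=0$ and $\nu(a)\geq-4\eps$, then $a\in\kw$. Consequently
\begin{equation}\label{eq:nu}
\nu(a)\geq-4\eps\quad\Longrightarrow\quad\theta(a)\text{ is odd and }\nu(a)\geq2-4\eps .
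\end{equation}
Since $\nu(A)+\nu(B)=2(A^2+B^2)+2\la w,\gamma\ra\geq-8\eps$, we may assume that \eqref{eq:nu} applies to $A$.

Suppose that a vertex with $c_i=0$ has a class $s$ of square $-2$, so that $\eps=1$. Then $\theta(s)=\la s,w\ra$ is odd, for otherwise some $s-kf$ would be a root of square $-2$. Hence $\la 2A-w,s\ra\neq0$, and for one choice of sign
$$\nu(A\pm s)=\nu(A)-4\pm2\la2A-w,s\ra\geq-4 .$$
But $\theta(A\pm s)$ is even, which contradicts \eqref{eq:nu}.

So the classes $v_i$ with $c_i=0$ have square $\geq0$ and are proportional to $f$. As $f$ is primitive by \eqref{eq:noHC}, their $\theta_i$ are even. Then $\theta(A)$ and $\theta(B)$ are both odd, and we are in type II.
\end{proof}

\begin{proof}[Proof when all roots have square $-2$]
Here $X$ is a K3 surface. We take as positive the roots with $r>0$. Call $a\in L$ \emph{small} if $a^2\geq-2$ and $0<\la a,w\ra\leq d/2$.

\emph{Step 1: a small class $a$ is orthogonal to the components of type $A_2$, and $\theta(a)$ is odd.} The projection of $a$ to the span of a component is a weight. If we replace it by a weight in the same class modulo the root lattice, and of no greater length, then $a$ stays small.

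In a component $A_1$ we can in this way make the contribution to $\theta(a)$ equal to $0$ if it is even, and to either of $\pm1$ if it is odd. In a component $A_2$ where the projection is not zero, we can obtain each of $-1,0,1$. To do so, use the three minuscule weights in a non-trivial class, and use $0$ and plus or minus a simple root in the trivial class. If the assertion failed we could therefore reach $\theta(a)=0$, contrary to \eqref{eq:W}.

Call a vertex \emph{heavy} if $d_i>0$, and \emph{light} otherwise. The class of a light vertex is a positive root, so it has $\theta_i>0$. Adjacent light vertices belong to the same component of $\Phi$. Step 1 thus gives:
\begin{itemize}
\item[$(*)$] If a connected subgraph of $Q$ has heavy vertices and all of them are small, then its light vertices have $\theta_i=2$.
\end{itemize}
Let $h_1,\dots,h_k$ be the classes of the heavy vertices, each repeated $\alpha_i$ times. From $(*)$ and $\theta(w)=0$ we get:
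\begin{itemize}
\item[$(**)$] If all $h_j$ are small, then $k$ is even.
\end{itemize}

\emph{Step 2: one heavy vertex.} If $k=1$ we are in type I. If $k\geq2$, the class $h$ of the vertex is small. We have $h=w/k+\varpi$, where $\varpi$ is the projection of $h$ to the span of $\Phi$. By Step 1, $2\varpi\in\IZ\Phi$. Hence $2w/k\in L$ and $k=2$. By $(*)$ we are in type II.

\emph{Step 3: several heavy vertices.} Join $i,j\in\{1,\dots,k\}$ if they belong to distinct vertices of $Q$ which are connected by a path whose inner vertices are light. This defines a connected graph $\Gamma$.

For each edge of $\Gamma$ we have $\la h_i+h_j,w\ra>d/2$. Otherwise $h_i$ and $h_j$ would be small. So would the sum of the classes along the path, whose square is at least $-2$. But $\theta$ would be even on this sum, by Step 1 and $(*)$.

The classes outside an edge of $\Gamma$ therefore have total pairing $<d/2$ with $w$. So any two edges meet, and by $(**)$ $\Gamma$ is not a triangle. It is thus a star. Let $\infty$ be its centre; if $k=2$, take the vertex with the larger $d_i$. Two copies of one vertex are never joined, so $\alpha_\infty=1$. All other heavy vertices are small.

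If a heavy vertex with class $h$ has dimension $\geq2$, then
\begin{equation}\label{eq:twice}
2\la h,w\ra\leq d/2 .
\end{equation}
For $k\geq4$ this holds because some edge avoids two copies of $h$. For $k=3$ it holds because $\infty$ is not small, by $(**)$.

The moment map equation at $\infty$ follows from the others. The group modulo scalars is $\prod_{i\neq\infty}\GL_{\alpha_i}$. Hence $(\gM_\theta,\kl_\theta)$ is a product. It has one factor for the loops at $\infty$, which is of type I, and one factor with graph $Q'\cup\{\infty\}$ for each component $Q'$ of $Q\setminus\{\infty\}$. As $\Gamma$ is a star, $Q'$ has at most one heavy vertex. If it has none, the factor is of type I. If it has one of dimension $1$, the factor is of type II by Step 1 and $(*)$.

\emph{Step 4: $Q'$ has a heavy vertex $h$ of dimension $\geq2$.} Write $h=h_0+\frac12\sum n_js_j$, where $h_0\perp\Phi$ and the $s_j$ are the positive roots of the components $A_1$. The $n_j$ are integers with odd sum. The class $2h_0$ lies in $L$, and $\theta(2h_0)=0$. By \eqref{eq:W} and \eqref{eq:twice} we must have $(2h_0)^2\leq-4$. Therefore
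$$-2\leq h^2\leq-1-\tfrac12\textstyle\sum n_j^2,$$
so $h^2=-2$ and $\sum n_j^2=1$.

There are now two possibilities. Either $Q'$ is the single vertex $h$, without loops, and $\theta_h=\pm1$. Or $Q'$ is the Dynkin diagram $A_2$, with vertices $h,s$ and $(\theta_h,\theta_s)=(-1,2)$. In both cases $\theta$ vanishes on no root of $Q'$, so semistable points of $\mu^{-1}(0)$ are stable.

If $\theta_h=1$ we are in type I. If $\theta_h=-1$ we apply the reflection functor at $h$, which is an isomorphism of quiver varieties \cite{Mf}. It replaces $R_h$ by the cokernel in the exact sequence
$$0\to R_h\to\textstyle\bigoplus_{h\to j}R_j\to R'_h\to0 .$$
With $R_\infty$ trivialized, $\kl_\theta$ becomes $\det R'_h$ in the first case and $\det R'_h\otimes\det R_s$ in the second. This is again type I.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the models to the moduli space}\label{sec:end}

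One elementary model remains. Let $G=F_1\oplus F_2$ with $F_1\not\cong F_2$ stable and $k=\la v_1,v_2\ra\geq2$. Up to a smooth factor, $\gM_0$ is the cone of nilpotent $k\times k$ matrices of rank $\leq1$. Its blow-up at the vertex is the total space of $\ko(-1,-1)$ on the incidence variety in $\IP^{k-1}\times\IP^{k-1}$. It is smooth, and its exceptional divisor is reduced and irreducible, with discrepancy $k-2$.

\bigskip
\noindent{\sl End of the proof of Theorem} \ref{th:generic}:
There are three kinds of singular points $[G]$.
\begin{enumerate}
\item[(i)] $G$ has two non-isomorphic stable summands. We have just seen that the blow-up is smooth there.
\item[(ii)] $G=F^{\oplus2}$ with $F$ stable. Theorem \ref{th:ranktwo} applies, with $g=v(F)^2/2+1$.
\item[(iii)] $G$ has at least three summands. A dimension vector $\beta\neq0$ for $Q$, with class $nv$, has $p(\beta)=1+n^2v^2/2$. This function is strictly superadditive. So for every $\beta$ there is a positive-dimensional family of simple representations with $\mu=0$ \cite[Thm.~1.2]{CB1}. Hence $[G]$ is a limit of sums of three pairwise non-isomorphic stable sheaves. Up to a smooth factor, their model is that of Proposition \ref{prop:triangle}. Since the blow-up is proper, it is singular above $[G]$.
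\end{enumerate}
Points of kind (iii) exist exactly when $m\geq3$. For $m=2$ the singular locus is the image of $S^2M_v$, which is irreducible. By Theorem \ref{th:ranktwo}, no component of $E$ lies over the diagonal. The assertions on $E$ and on the canonical class now follow from (i), where $k=v^2$.\qed

\bigskip
\noindent{\sl End of the proof of Theorem} \ref{th:main}:

\smallskip
\emph{The case $m=1$.} First let $X$ be abelian with $d\leq4$. By the Hodge index inequality and \eqref{eq:noHC}, $\kw$ is empty for $d=2$. For $d=4$ it consists of the isotropic classes $\pm f$ with $\la f,w\ra=2$. Any two of the roots $D_f$ are then orthogonal or proportional, so (1) holds. A polystable sheaf which is not stable has two isotropic summands, with $k=2$. So the blow-up is symplectic. From now on we exclude this case.

Suppose that $\tM_w$ is symplectic. The blow-up of $K$ is then an irreducible symplectic manifold, isomorphic to $K^\xi$ in codimension one. By Lemmas \ref{lem:reduced} and \ref{lem:roots}, $\ell+t\rho$ is ample on it for small $t>0$ and a suitable basis. Since $\ell\perp L$, fact (b) gives (1).

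Conversely assume (1). If $\Phi$ is empty, so is $\kw$. A polystable sheaf which is not stable has a summand with class in $\kw$, so $M_w$ is smooth in this case.

If $\Phi$ is not empty, choose the basis as in Proposition \ref{prop:local}. All $\rho$-semistable points are stable, so $M^\rho=M^\xi$ for general $\xi$ in a direction close to $\rho$. Let $E$ be the reduced exceptional divisor of $K^\xi\to K$. It maps to the singular locus, and $\ko(-E)\cong\lambda(\rho)$ by Lemma \ref{lem:roots}. This bundle is very ample by Propositions \ref{prop:local} and \ref{prop:veryample}. By Lemma \ref{lem:blowup}, $K^\xi$ is the blow-up of the reduced singular locus of $K$. Hence $\tM_w=M^\xi$, which is symplectic.

\smallskip
\emph{The case $m\geq2$, $(m,v^2)\neq(2,2)$.} Take $G=F^{\oplus m}$ with $F$ polystable of vector $v$. By \eqref{eq:nef} all $\la w,v_i\ra$ are non-negative. Then $Q$ is connected, by the Hodge index theorem, and $\alpha$ lies in the fundamental region. A vector in this region which admits no simple representation with $\mu=0$ is isotropic or has a coordinate equal to $1$ \cite[Thm.~8.1]{CB1}. So $[G]\in M_w$.

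We have $\gcd(\alpha)=m$ and $p(\alpha/m)=v^2/2+1$. By \cite[Thm.~1.5]{BS}, $\gM_0$ has a projective symplectic resolution only if $m=1$ or $m=p(\alpha/m)=2$. As $\gM_0$ is a cone, its blow-up is not symplectic over any neighbourhood of the origin.

\smallskip
\emph{The case $m=v^2=2$: sufficiency.} Assume (2). Let $a$ be the class of a stable summand of a polystable sheaf which is not stable. Then $0\leq\la a,v\ra\leq4$, and these numbers add up to $4$ over all summands.
\begin{itemize}
\item The value $0$ is excluded by (2), hence so is the value $4$.
\item If $\la a,v\ra=2$, then $a-v\in N$ has square $a^2-2$. So $a=v$.
\item If $\la a,v\ra=1$, then $2a-v\in N$ has square $4a^2-2$. So $a^2=-2$ and $X$ is a K3 surface.
\item If $\la a,v\ra=3$, then $a=2v-s$ with $s$ as in the previous case, and $a^2=2$. The class $s'=v-s$ has square $-2$, so $r(s')\neq0$. Since $\la w,s'\ra=2$ and $\la a,s'\ra=-1$, this contradicts \eqref{eq:nef} for $s'$ or for $-s'$.
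\end{itemize}
If $s$ and $t$ have square $-2$ and pair to $1$ with $v$, then
$$(s-t)^2+(s+t-v)^2=-10 .$$
Both classes on the left lie in $N$, so $t=s$ or $t=v-s$.

The possible decompositions of $w$ are therefore $v+v$, $v+s+s'$ and $2s+2s'$, where $s'=v-s$ and $\la s,s'\ra=3$. For $v+v$ the blow-up is smooth and crepant, as in the proof of Theorem \ref{th:generic}. The model for $2s+2s'$ is that of Proposition \ref{prop:kronecker}. The model for $v+s+s'$ occurs in that same variety, at a sum of simple representations of dimensions $(1,1)$, $(1,0)$ and $(0,1)$ \cite{CB2}. So $\tM_w$ is symplectic.

\smallskip
\emph{The case $m=v^2=2$: necessity.} First let $X$ be abelian, and let $n\in N$ have square $-2$. The classes $v\pm n$ are isotropic, with product $4$. On an abelian surface a semistable sheaf with primitive isotropic vector is stable, since the classes of its factors lie in the closed positive cone. If the classes $v\pm n$ are primitive, we obtain a point $F_1\oplus F_2$ with $k=4$, where the blow-up is not crepant. Otherwise both are twice a primitive class. Four distinct stable summands then give a square as graph, that is, a transversal $A_3$ singularity. Its blow-up is singular.

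Finally let $X$ be a K3 surface and suppose that $Y=\tM_w$ is symplectic. It is birational to the O'Grady resolution of $M^\xi$, for general $\xi$, and so has O'Grady's ten-dimensional deformation type \cite{MZ}. We use the following results of Mongardi and Onorati, and of Rapagnetta and Perego as recalled in their paper \cite{MO}. Say that a class is \emph{$3$-divisible} if it pairs with $H^2(Y,\IZ)$ into $3\IZ$.
\begin{itemize}
\item The even lattice $H^2(Y,\IZ)$ has discriminant group $\IZ/3$. It contains $w^\perp\oplus\IZ\sigma$, where $\sigma$ is $3$-divisible of square $-6$.
\item The movable cone is a chamber for the classes of square $-2$ and the $3$-divisible classes of square $-6$ in $\NS(Y)$.
\item No ample class is orthogonal to a class $D\in\NS(Y)$ with $0>D^2\geq-4$, nor to a $3$-divisible one with $0>D^2\geq-24$.
\end{itemize}

Let $\widetilde N=\NS(Y)\cap\ell^\perp$. This negative definite lattice contains $N$ and $\sigma$. Its classes of the two kinds in the second item form a root system $\widetilde\Phi$. By (d), the prime exceptional divisors of $Y\to M_w$ form a basis of $\widetilde\Phi$; the integrality in (d) excludes proper multiples. By Lemma \ref{lem:reduced}, their sum $E$ is orthogonal to no class of $\widetilde N$ as in the third item. As before, all components of $\widetilde\Phi$ then have type $A_1$ or $A_2$.

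Suppose that $\widetilde N$ contains a class of square $-2$. Let $s$ be the sum of the simple roots of its component, and $\sigma'$ the sum for the component of $\sigma$. These components are distinct. So $3s-\sigma'$ is $3$-divisible of square $-24$, and it is orthogonal to $E$. This is impossible.

If $\sigma''\neq\pm\sigma$ were another root, one of the classes $(\sigma''\pm\sigma)/3$ would be integral. Its square would lie in $[-24/9,0)$ and so equal $-2$. Hence $E=\pm\sigma$. This class is orthogonal to $N$, so $N$ contains no class of square $-2$ or $-4$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}
\section{Appendix: Very ampleness}

We prove Proposition \ref{prop:veryample}, beginning with some linear algebra.

\begin{lemma}\label{lem:matching}--- Let $\dim U=2$ and $\dim W=2k$. Let $\ka\subset\Hom(U,W)$ be a subspace such that $\ka U$ spans $W$ and $\dim\ka u\geq k$ for all $u\neq0$. Then some $(a_1,\dots,a_k)\in\ka^k$ defines an isomorphism $U^k\to W$.
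\end{lemma}

\begin{proof} Let $j$ be maximal such that some tuple in $\ka^j$ defines an injection $U^j\to W$, and suppose $j<k$. Take any such tuple, with image $W_j$. The maps $U\to W/W_j$ induced by $\ka$ have rank $\leq1$, and their images span a space of dimension $\geq2$. They therefore have a common kernel. So $\ka u\subset W_j$ for some $u\neq0$.

Now fix $u$, complete it to a basis $u,u'$, and put $e=\dim\ka u>j$. The linear map
$$\ka^j\to(W/\ka u)^j,\qquad(a_i)\mapsto(a_iu'),$$
is onto. It sends the injective tuples with $\ka u\subset W_j$ to matrices of rank $2j-e$. Such matrices, if there are any, have codimension $(e-j)(2k-2j)\geq2$. As $u$ varies in $\IP(U)$, these sets cannot cover the non-empty open set of injective tuples. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:veryample}]
Let $0\leq\beta\leq\alpha$ and $\theta\cdot\beta=0$. In both types, $\beta$ or $\alpha-\beta$ is supported on vertices with $\theta_i>0$; in type II this follows from parity. So $\beta=0$ or $\beta=\alpha$, and semistable representations are stable.

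A proper monomorphism is a closed immersion. It therefore suffices to show that $\kl_\theta$ is globally generated, and that a family of stable representations over any scheme is determined by the map to projective space given by the sections of $\kl_\theta$.

In type I, normalize the universal family by $R_\infty=\ko$. Stability means that $R_\infty$ generates $R$. So the paths from $\infty$ to $i$ give sections which generate $R_i$. By the Segre, Veronese and Pl\"ucker embeddings, $\kl_\theta$ is globally generated and its sections determine the kernels of these surjections. The kernels determine $R$.

In type II, let $U$ be the sum of the spaces at the odd vertices. We may assume that $\theta_i<0$ there, for otherwise we are in type I. There are two cases:
\begin{itemize}
\item $U=U_1\oplus U_2$, with weights $-(2k_1+1)$ and $-(2k_2+1)$. We put $P=U_1^{k_1}\oplus U_2^{k_2}$.
\item $U$ sits at one vertex, with weight $-(2k+1)$. We put $P=U^k$.
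\end{itemize}
Let $W=\bigoplus R_i^{\oplus\theta_i/2}$, the sum being over the even vertices. Then $\dim W=\dim P+1$. Let $\ka$ be the space of maps $U\to W$ whose components are linear combinations of paths.

By stability $U$ generates $R$, so $\ka U$ spans $W$. Consider the subrepresentation generated by $U_j$, respectively by a vector $u\neq0$ of $U$. Either it contains $U$, or $\theta$ is positive on it. In both cases
$$\dim\ka U_j\geq k_j+1,\qquad\text{respectively}\qquad\dim\ka u\geq k+1 .$$

It follows that for every line $l\subset W$ there is a map $\psi:P\to W$, given by linear combinations of paths, which induces an isomorphism $P\to W/l$. In the second case this is Lemma \ref{lem:matching}. In the first case, choose a basis of $W/l$ adapted to the images of $\ka U_1$ and $\ka U_2$, and distribute the vectors of their intersection.

Put $\kd=\det W\otimes\det P^*$. The scalars act on it with weight $1$, so the bundles $R_i^*\otimes\kd$ descend to the moduli space. Each $\psi$ defines the section $x\mapsto\Lambda^{\dim P}\psi\wedge x$ of $W^*\otimes\kd$. We have just seen that at no point do these sections all vanish on a line $l$. So $R_i^*\otimes\kd$ is globally generated at the even vertices. No non-zero vector of $U$ is killed by $\ka$, so $U^*\otimes\kd$ is globally generated too. Finally
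$$\det(U^*\otimes\kd)=\kl_\theta .$$

Let $\Gamma=\bigoplus_iH^0(R_i^*\otimes\kd)$, a right module over the path algebra, and let $\Gamma_U$ be its part at the odd vertices. For a family over a scheme $S$, the module $R^*\otimes\kd$ is a quotient of $\Gamma\otimes\ko_S$. By the Pl\"ucker embedding, the sections of $\kl_\theta$ determine the kernel $\mathcal K$ of $\Gamma_U\otimes\ko_S\to U^*\otimes\kd$.

Since $U$ generates $R$, an element of $\Gamma\otimes\ko_S$ maps to zero in $R^*\otimes\kd$ if and only if every path starting at an odd vertex carries it into $\mathcal K$. So $\mathcal K$ determines $R^*\otimes\kd$, and hence the morphism from $S$ to the moduli space.
\end{proof}

\end{document}
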